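\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tJ}{\mathsf{J}}
\newcommand{\tZ}{\mathsf{Z}}
\DeclareMathOperator{\dens}{dens}

\title{Letter frequencies of periodically directed\\ Oldenburger-Kolakoski sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every sequence $T$ over $\{1,2\}$ directs a unique sequence $x = T_0^{x_0}T_1^{x_1}T_2^{x_2}\cdots$, and the choice $T=(12)^\omega$ gives the Oldenburger-Kolakoski sequence. Extending Keane's conjecture, Boisson, Jamet and Marcovici conjectured that, whenever $T$ is periodic, the letter frequencies of $x$ exist and equal those of $T$. We disprove both assertions. We determine the closure of the set of pairs of frequencies that occur, and we construct a periodic $T$ for which $x$ has no letter frequencies. We also show that the conjecture holds up to an error $O(r^{-1/3}\log r)$ for almost all periods of length $r$.
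\end{abstract}

\section*{Introduction}

The Oldenburger-Kolakoski sequence \cite{Oldenburger,Kolakoski} lists the lengths of its own runs:
\[
\kappa = \underbrace{1}_{1}\,\underbrace{22}_{2}\,\underbrace{11}_{2}\,\underbrace{2}_{1}\,\underbrace{1}_{1}\,\underbrace{22}_{2}\,\underbrace{1}_{1}\,\underbrace{22}_{2}\,\underbrace{11}_{2}\cdots
\]
Keane \cite{Keane} asked whether each letter has frequency $1/2$ in $\kappa$. Computations of Chv\'atal \cite{Chvatal}, refined by Rao \cite{Rao} and Nilsson \cite{Nilsson}, place the upper and lower frequencies within $0.00008$ of $1/2$, but it is not known that they coincide.

One way to locate the difficulty is to vary the alphabet. When the two letters have the same parity, the analogue of $\kappa$ comes from a substitution and its frequencies can be computed \cite{Dekking,Sing}. Over $\{1,8n\}$, Mitchell, Walton and Whittaker \cite{MWW} recently found sequences with unequal letter frequencies that remain over this alphabet under repeated run-length encoding. Their work leaves open the frequencies of the fixed points themselves.

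Another way is to keep the alphabet $\{1,2\}$ and to vary the order in which the letters are written. Boisson, Jamet and Marcovici \cite{BJM} replace the alternation $1,2,1,2,\ldots$ by an arbitrary \textit{directing sequence} $T$, which produces a self-describing sequence $\OO_T$. For their independent and Markovian models of $T$, they prove that $\OO_T$ almost surely inherits the letter frequencies of $T$. They also give a non-periodic $T$ whose frequencies are not inherited. For periodic $T$, they conjecture that the frequencies of $\OO_T$ always exist and are those of $T$. In a related model with two periodic directing sequences, Akiyama, Jamet, Marcovici and Tr\^an C\^ong \cite{AJMT} proved that frequencies do exist.

We settle the conjecture of \cite{BJM} in the negative, and we measure how badly and how often it fails.
\begin{itemize}
\item With Theorem~\ref{Th1} we show that the frequencies of $T$ and $\OO_T$ obey three elementary inequalities, and that every rational pair satisfying them strictly occurs for a periodic $T$.
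\item With Theorem~\ref{Th2} we show that there is a periodic $T$ such that $\OO_T$ has no letter frequencies. This is the main result.
\item With Theorem~\ref{Th3} we show that the conjecture is asymptotically correct for almost all long periods.
\end{itemize}

Keane's question is the single case $T=(12)^\omega$, and we do not decide it. Our results show that a positive answer, even to the existence of the frequency, has to use more about $(12)^\omega$ than its periodicity.

\subsubsection*{Outline of the paper}

Section~\ref{prelim} contains the definitions, the conjecture and the statements of our results. Sections~\ref{pairs}, \ref{nofreq} and~\ref{generic} contain the proofs of Theorems~\ref{Th1}, \ref{Th2} and~\ref{Th3}, and can be read independently of each other.

\section{Preliminaries}\label{prelim}

\subsection{Directed sequences}

All sequences are over $\{1,2\}$ and are indexed from $0$. We write $f_n(x)$ for the proportion of $2$'s among $x_0,\ldots,x_{n-1}$. The \textit{frequency} of $x$ is $\lim_n f_n(x)$, when this limit exists.

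\begin{definition}[\cite{BJM}]
The sequence \textup{directed} by $T$ is the unique sequence $x=\OO_T$ such that
\[
x = T_0^{x_0}\,T_1^{x_1}\,T_2^{x_2}\cdots
\]
We call $T_i^{x_i}$ the $i$-th \textup{piece} of $x$.
\end{definition}

The sequence is well defined because the word $T_0^{x_0}\cdots T_{n-1}^{x_{n-1}}T_n$ has length at least $n+1$, so that it determines $x_n$. Consecutive pieces may carry the same letter.

\begin{conjecture}[{\cite[Conjecture 2]{BJM}}]\label{conj}
If $T$ is periodic, then the frequency of $\OO_T$ exists and equals the frequency of $T$.
\end{conjecture}

\subsection{Step functions}

We build our examples on the half-line $[0,\infty)$. A \textit{lattice} is a set $\varepsilon\ZZ$ with $\varepsilon>0$ rational, and its \textit{steps} are the intervals $[n\varepsilon,(n+1)\varepsilon)$. A \textit{step function} is a map $[0,\infty)\to\{1,2\}$ that is constant on the steps of some lattice. It encodes the sequence of its values on these steps.

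\begin{lemma}\label{continuous}
Let $T$ and $x$ be step functions for the same lattice, and let $S(t):=\int_0^t x$. The encoded sequences satisfy $x=\OO_T$ if and only if $x\circ S=T$.
\end{lemma}
\begin{proof}
The map $S$ sends the $i$-th step onto the $x_i$ consecutive steps starting at index $x_0+\cdots+x_{i-1}$. Both conditions say that $x$ takes the value $T_i$ on these steps.
\end{proof}

We write $|E|$ for the measure of a set $E$, and $\dens(E)$ for its density if $E$ is periodic. Congruences between real numbers are modulo $1$, and $\|t\|$ is the distance from $t$ to $\ZZ$.

\subsection{New results}

\subsubsection{The value of the frequency}

The second assertion of Conjecture~\ref{conj} can be refuted by hand.

\begin{example}
Let $x=(222211221111)^\omega$. Cutting $x$ into words of lengths $x_0,x_1,x_2,\ldots$ gives the repetition of
\[
22\cdot22\cdot11\cdot22\cdot1\cdot1\cdot11\cdot22\cdot2\cdot2\cdot1\cdot1\cdot22\cdot11\cdot11\cdot22\cdot2\cdot2\cdot11\cdot22\cdot1\cdot1\cdot1\cdot1 .
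\]
Hence $x=\OO_T$ for $T=(221211122211\,211222121111)^\omega$. The frequency of $x$ is $1/2$ and that of $T$ is $11/24$.
\end{example}

In fact, periodicity imposes essentially no constraint on the two frequencies.

\begin{theorem}\label{Th1}
\textup{(i)} If an arbitrary sequence $T$ has frequency $p$ and $\OO_T$ has frequency $q$, then
\begin{equation}\label{region}
\frac{q+q^2}{2}\ \le\ p\ \le\ \min\left(q+q^2,\ \frac{1+q^2}{2}\right).
\end{equation}

\textup{(ii)} If $p,q\in(0,1)$ are rational and both inequalities in \eqref{region} are strict, then there is a periodic $T$ with frequency $p$ such that $\OO_T$ is periodic with frequency $q$.
\end{theorem}

\begin{remark}
For periodic $T$ with frequency $1/2$, the frequency of $\OO_T$ can therefore be any rational number between $(\sqrt3-1)/2\approx0.366$ and $(\sqrt5-1)/2\approx0.618$, and these two bounds are optimal.
\end{remark}

\subsubsection{The existence of the frequency}

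The first assertion of Conjecture~\ref{conj} fails as well.

\begin{theorem}\label{Th2}
There is a periodic sequence $T$ such that
\[
\liminf_{n\to\infty} f_n(\OO_T)<\limsup_{n\to\infty} f_n(\OO_T).
\]
\end{theorem}

The period given by the proof is very large, and we make no attempt to estimate it.

\subsubsection{Typical periods}

\begin{theorem}\label{Th3}
There is a constant $C$ such that, for every $r\ge2$, all but at most $C2^r/r$ of the words $w\in\{1,2\}^r$ satisfy
\[
\limsup_{n\to\infty}\left|f_n(\OO_{w^\omega})-\frac12\right|\le C\,r^{-1/3}\log r .
\]
\end{theorem}

\section{The value of the frequency}\label{pairs}

To prove Theorem~\ref{Th1} we choose $x$ first and define $T$ as $x\circ S$.

\subsection{A tower for a rational dilation}

We need an elementary version of Rokhlin's tower lemma.

\begin{lemma}\label{tower}
Let $\lambda\in(1,2)$ be rational and let $\varepsilon>0$. There are an integer $N$ and a piecewise constant function $k:[0,\infty)\to\{0,\ldots,N\}$, with an integer period and rational discontinuities, such that $k(\lambda t)=k(t)+1$ outside a set of density at most $\varepsilon$.
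\end{lemma}
\begin{proof}
Write $\lambda=a/b$ in lowest terms, so that $ab\ge6$. Fix a rational $\delta\in(0,1)$ with $\delta\le\varepsilon/2$, and let $\chi$ be the indicator function of $[0,\delta)+\ZZ$. Let $k(t)$ be the least $j\in\{0,\ldots,N-1\}$ such that $\chi(\lambda^{-j}t)=1$, and let $k(t)=N$ if there is none. This function has period $a^N$. If $\chi(\lambda t)=0$ and $k(t)<N$, then $k(\lambda t)=k(t)+1$.

It remains to bound $\dens\{k=N\}$. We have $|\widehat\chi(m)|\le1/(\pi|m|)$ for $m\neq0$. By Parseval's identity, for $d\ge1$ the covariance of $\chi(\lambda^{-j}t)$ and $\chi(\lambda^{-j-d}t)$ over a common period is at most
\[
\sum_{m\ne0}|\widehat\chi(mb^d)|\,|\widehat\chi(ma^d)|\le(ab)^{-d}.
\]
Thus $\sum_{j<N}\chi(\lambda^{-j}t)$ has mean $\delta N$ and variance at most $2N$. Chebyshev's inequality gives $\dens\{k=N\}\le2/(\delta^2N)$, which is at most $\varepsilon/2$ for large $N$.
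\end{proof}

\subsection{The attainable pairs}

\begin{proof}[Proof of Theorem~\ref{Th1}]
(i) Let $x=\OO_T$, and let $c_n$ be the number of $i<n$ with $x_i=T_i=2$. The first $n$ pieces of $x$ have total length $(1+q)n+o(n)$ and contain $pn+c_n+o(n)$ letters $2$. Hence $c_n/n$ tends to
\begin{equation}\label{coincidence}
c=q+q^2-p .
\end{equation}
The obvious bounds $\max(0,p+q-1)\le c\le p$ are equivalent to \eqref{region}.

(ii) Write $\lambda:=1+q=a/b$. Let $\mathcal X$ be the set of step functions with a rational period and mean $\lambda$. For $x\in\mathcal X$ with period $\ell$, put $S_x(t):=\int_0^tx$. Then $S_x(t+\ell)=S_x(t)+\lambda\ell$, so $T:=x\circ S_x$ is a step function with period $b\ell$. It directs $x$ by Lemma~\ref{continuous}. The set $Y_x:=S_x(\{x=2\})$ has period $\lambda\ell$ and density $2q/\lambda$. Define
\[
\theta(x):=\dens\big(Y_x\cap\{x=2\}\big).
\]
Since $S_x$ has slope $2$ on $\{x=2\}$, the density $c$ of $\{x=T=2\}$ equals $\lambda\theta(x)/2$. By \eqref{coincidence}, we have to show that $\theta(x)$ takes every rational value strictly between
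\[
\theta_-:=\max\left(0,\ \frac{2q}{\lambda}+q-1\right)\qquad\text{and}\qquad\theta_+:=q .
\]

The first step is to approach a given endpoint $\theta_*\in\{\theta_-,\theta_+\}$. These two numbers are the smallest and the largest possible overlap of two sets with densities $2q/\lambda$ and $q$. We can therefore choose successively $y_0,y_1,\ldots\in\mathcal X$ such that $y_j$ has period $\lambda^j$ and
\[
\dens\big(Y_{y_j}\cap\{y_{j+1}=2\}\big)=\theta_* .
\]
Take $N$ and $k$ from Lemma~\ref{tower}. Replacing $k(t)$ by $k(t/n)$ for a suitable integer $n$, we may assume that $k(t)$ and $k(\lambda t)$ are constant on each step of $a^N\ZZ$. Note that $a^N$ is an integer multiple of $\lambda^j$ for all $j\le N$. Set $x(t):=y_{k(t)}(t)$.

The function $x$ has mean $\lambda$ on every step $K$ of $a^N\ZZ$. So $x\in\mathcal X$, and $S_x=S_{y_j}$ on $K$, where $j$ is the value of $k$ on $K$. For all but a proportion $\varepsilon$ of the steps $K$, we also have $x=y_{j+1}$ on $\lambda K$. In that case $Y_x\cap\{x=2\}$ fills a proportion $\theta_*$ of $\lambda K$. Hence $|\theta(x)-\theta_*|\le\varepsilon$.

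The second step is to reach a given rational $\theta_0\in(\theta_-,\theta_+)$. Choose $x^0,x^1\in\mathcal X$ with $\theta(x^0)<\theta_0<\theta(x^1)$, and let $\ell$ be a common period. Describe each of them on $[0,\ell)$ by the lengths of the successive intervals on which it equals $2,1,2,1,\ldots$, allowing zero lengths so that the two lists have the same size. Linear interpolation between the lists gives $\ell$-periodic functions $x^s$ of mean $\lambda$, for $0\le s\le1$.

On $[0,a\ell)$, the sets $\{x^s=2\}$ and $Y_{x^s}$ are finite disjoint unions of intervals whose endpoints are affine in $s$ with rational coefficients. Thus $\theta(x^s)$ is continuous and piecewise affine in $s$ with rational coefficients. It equals $\theta_0$ at some rational $s$, and then $x^s\in\mathcal X$.
\end{proof}

\section{The existence of the frequency}\label{nofreq}

To prove Theorem~\ref{Th2} we first write down a piecewise affine map $L$ such that $L(t)/t$ diverges. We then construct a step function $T$ of period $1$ for which the map $S$ of Lemma~\ref{continuous} stays at bounded distance from $L$.

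The construction rests on the following observation. If $T$ and $x$ oscillate at very different scales on an interval $K$, then the mean of $x$ on $S(K)$ is the mean of $T$ on $K$. If instead $x=T$ on $K$, then the letters $2$ are doubled and this mean is larger. We give different scales to almost all parts of $T$, and we arrange a few coincidences that occur exactly where $L$ needs them.

The map $L$ comes from a substitution whose tiles have fixed positions modulo the period of $T$. The link between fixed positions and substitutions is classical for letters of equal parity \cite{Dekking,Sing}, and it also appears in \cite{CH,MWW}. Here the substitution is prescribed and $T$ is fitted to it.

\subsection{The model map}

Let $(u,v)$ be a large solution of the Pell equation $u^2-3v^2=1$, and set
\[
\tau:=\frac{3v}{u},\qquad p:=\tau-1,\qquad \tau^+:=\frac{1+3p}{1+p}.
\]
The fraction $3v/u$ is in lowest terms. As $v\to\infty$ we have $\tau=\sqrt3+O(v^{-2})$ and $\tau^+\to1.845\ldots$, so we may assume that
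\[
\tau p>1\qquad\text{and}\qquad\tau+0.1<\tau^+<2 .
\]

Consider the substitution
\[
\sigma:\quad\tZ\mapsto\tZ\tI,\qquad\tI\mapsto\tJ\tA,\qquad\tJ\mapsto\tA\tI,\qquad\tA\mapsto\tB,\qquad\tB\mapsto\tA\tA\tA .
\]
We tile $[0,\infty)$ according to its fixed point $\tZ\,\tI\,\sigma(\tI)\,\sigma^2(\tI)\cdots$, using the lengths in the table below. The third row follows from $u-\tau v=1/u$. The last two rows are used in Definition~\ref{defL}.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
tile $X$ & $\tA$ & $\tB$ & $\tI$ and $\tJ$ & $\tZ$\\
\hline\hline
length $|X|$ & $v$ & $u$ & $\frac{u+v}{2}$ & $\frac1p\left(\frac{u+v}{2}-\frac1{8u}\right)$\\
\hline
limit of $|X|/v$ & $1$ & $\sqrt3$ & $\frac{1+\sqrt3}{2}\approx1.366$ & $1+\frac{\sqrt3}{2}\approx1.866$\\
\hline
$|\sigma(X)|-\tau|X|$ & $\frac1u$ & $0$ & $\frac1{2u}$ & $\frac1{8u}$\\
\hline
window parameters $\gamma$ & $0.4$ & none & $0.1$ and $1.3$ & $1.8$\\
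\hline
excess of each window & $\frac1u$ & & $\frac1{4u}$ & $\frac1{8u}$\\
\hline
\end{tabular}
\end{center}

The nonzero endpoints of tiles have two types, $\alpha$ and $\beta$. The tile $\tZ$ ends at type $\alpha$, a tile $\tA$ goes from $\alpha$ to $\alpha$, a tile $\tI$ from $\alpha$ to $\beta$, a tile $\tB$ from $\beta$ to $\beta$, and a tile $\tJ$ from $\beta$ to $\alpha$. Indeed, $\sigma$ respects these rules and exchanges the two types. Since $|\tA|$, $|\tB|$ and $|\tI|+|\tJ|$ are integers, endpoints of the same type are congruent.

The \textit{position} of a point is its distance to the left endpoint of its tile. Two points are \textit{alike} if they have the same position in tiles with the same label. Alike points are congruent.

\begin{definition}\label{defL}
Let $w\in(0,1/4)$ and $y\in[0,1]$ be rational. In each tile, and for each of its parameters $\gamma$, the points with position in $[\gamma v+y,\gamma v+y+w]$ form a \textup{window} $W$. Its excess $e(W)$ is given in the table. The components of the complement of the windows are the \textup{gaps}.

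We let $L$ be the continuous map with $L(0)=0$ that has slope $\tau$ on the gaps and slope $\tau+e(W)/w$ on each window $W$.
\end{definition}

By the table, $L$ sends each tile $X$ onto the corresponding occurrence of $\sigma(X)$, and it sends alike points to alike points. Moreover,
\begin{equation}\label{gap}
L(t)-\tau t\in\tfrac1{8u}\ZZ\qquad\text{for every $t$ in a gap,}
\end{equation}
because this number is the total excess of the windows before $t$.

\begin{lemma}\label{diverge}
The ratio $L(t)/t$ has no limit as $t\to\infty$.
\end{lemma}
\begin{proof}
With $n=(3^k-1)/2$, induction gives $\sigma^{2k}(\tI)=\tA^n\tI\tB^n$. This word occurs at distance $O(n)$ from the origin. If $L(t)/t$ converged, the mean slopes of $L$ on these occurrences of $\tA^n$ and $\tB^n$ would tend to the same limit. They are equal to $u/v$ and $3v/u$, which are different.
\end{proof}

\begin{lemma}\label{windows}
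There is an absolute constant $w$ such that, for all large $v$ and for some $y$, the following hold for every window $W$.

\textup{(i)} The intervals $L^{-1}(W)$, $L^{-2}(W)$ and $L^{-3}(W)$ lie in gaps.

\textup{(ii)} No point of $L^{-1}(W)\cup L^{-2}(W)$ is congruent to a point of a window.

\textup{(iii)} The left endpoint $t$ of $W$ satisfies $\|L(t)-t\|>w$.
\end{lemma}
\begin{proof}
(i) For $k\le3$, the interval $L^{-k}(W)$ lies in one tile $X$. Its position divided by $v$ tends to $3^{-k/2}(s+\gamma)$, uniformly in $w$ and $y$. Here $\gamma$ is the parameter of $W$, and $s$ is the sum of the limits in the second row of the table over the tiles of $\sigma^k(X)$ that precede the tile of $W$. There are finitely many such values, and it suffices to check that none of them is a parameter of $X$.

We have $s+\gamma=s_0+s_1\sqrt3$ with $s_0,s_1$ rational and $s_0>0$, so the value is irrational when $k$ is odd. For $k=2$ the values, rounded to two decimals, are
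\begin{equation}\label{fifteen}
\begin{array}{ll}
\sigma^2(\tA)=\tA\tA\tA: & 0.13,\ 0.47,\ 0.80,\\
\sigma^2(\tI)=\tA\tI\tB: & 0.13,\ 0.37,\ 0.77,\\
\sigma^2(\tJ)=\tB\tJ\tA: & 0.61,\ 1.01,\ 1.17,\\
\sigma^2(\tZ)=\tZ\tI\tJ\tA: & 0.60,\ 0.66,\ 1.06,\ 1.11,\ 1.51,\ 1.67.
\end{array}
\end{equation}
So (i) holds for all $w$ and $y$ once $v$ is large.

(ii) and (iii). The formula for $L$ on a given gap does not depend on $y$. By (i), the left endpoint of $L^{-k}(W)$ is therefore an affine function of $y$ with slope $\tau^{-k}$, for $k=0,1,2$. Modulo $1$, the number of these functions is bounded by an absolute constant. Since all these intervals have length at most $w$, both statements follow from a bounded number of conditions $\|\varphi(y)\|>w$, where $\varphi$ is affine with slope $1-\tau^{-1}$, $1-\tau^{-2}$ or $\tau-1$. These slopes lie in $[0.4,1]$, so each condition excludes a closed subset of $[0,1]$ of measure $O(w)$. For a small absolute $w$, some rational $y$ remains.
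\end{proof}

We fix such $w$ and $y$. The next lemma says that the pair $(t,L(t))$, known only modulo $1$, reveals whether a window is due two iterations later.

\begin{lemma}\label{recognition}
Let $t\in L^{-2}(W)$ for some window $W$. If $t'\ge0$ satisfies $t'\equiv t$ and $L(t')\equiv L(t)$, then $t$ and $t'$ are alike.
\end{lemma}
\begin{proof}
Both points lie in gaps, by Lemma~\ref{windows} (ii). The function $\omega(s):=uL(s)-3vs$ modulo $1$ takes the same value at $t$ and $t'$. It is constant on each gap and increases by $u\,e(W')$ across a window $W'$. Its values are therefore
\begin{itemize}
\item $0$ on the first gap, which is contained in $\tZ$;
\item $1/8$ on the gaps that contain an endpoint of type $\alpha$, each of which contains exactly one;
\item $3/8$ between the two windows of a tile $\tI$;
\item $5/8$ on the gaps that contain endpoints of type $\beta$;
\item $7/8$ between the two windows of a tile $\tJ$.
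\end{itemize}
By \eqref{fifteen}, $\omega(t)\ne5/8$. In the gap of $t$, let $o$ be the endpoint of type $\alpha$ if $\omega(t)=1/8$, and the left end of the gap otherwise. Define $o'$ from $t'$ in the same way. Then $o\equiv o'$ and $L(o)\equiv L(o')$. With $d:=t-o$ and $d':=t'-o'$, both $d-d'$ and $\tau(d-d')$ are integers, so $u$ divides $d-d'$.

On the other hand, $|d-d'|<1.7v<u$. For the values $3/8$ and $7/8$, this holds because the gaps have length at most $1.2v$. For the value $1/8$, both $d$ and $d'$ lie in $[-0.61v,0.41v]$. For the value $0$, we have $d\in[0.59v,1.68v]$ by \eqref{fifteen} and $d'\in[0,1.81v]$.

Hence $d=d'$, which proves the lemma unless $\omega(t)=1/8$. In that case \eqref{fifteen} shows that $t$ lies in a tile $\tA$ and that $|d|>0.12v$. A gap with value $1/8$ extends by less than $0.11v$ into a tile $\tI$, $\tJ$ or $\tZ$. So $t'$ also lies in a tile $\tA$, at the same position as $t$.
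\end{proof}

\subsection{Emitters and detectors}

By \eqref{fifteen}, the intervals $L^{-2}(W)$ form fifteen classes of alike intervals. Choose representatives $U_i=L^{-2}(W_i)$ for $1\le i\le15$. We attach to $U_i$ the following injective maps into $\mathbb R/\ZZ$:
\[
t\mapsto t,\qquad t\mapsto L(t),\qquad t\mapsto L^{-1}(t+n),
\]
where $n$ ranges over the integers such that $U_i+n$ and $U_i$ are alike. We call those of the third kind the \textit{parent maps}. There are at most five of them, because each label occurs at most five times in total in the words $\sigma(X)$. By Lemma~\ref{windows} (i), the three kinds of maps are affine with slopes $1$, $\tau$ and $1/\tau$.

Let $F$ be the set of nonnegative points of the lattice $\frac1{8(3v-u)}\ZZ$. By \eqref{gap}, it contains every point $t$ of a gap such that $L(t)\equiv t$.

\begin{lemma}\label{selection}
If $v$ is large enough, there are sets $E_i\subset U_i$, each a finite union of closed intervals with rational endpoints, with the following properties. We write $D_i:=L(E_i)$, and $G$ for the union of the images of the sets $E_i$ under their parent maps.

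\textup{(i)} We have $(\tau^+-\tau)\,\tau^2\,|E_i|=e(W_i)$.

\textup{(ii)} The sets $E_1,\ldots,E_{15}$, $D_1,\ldots,D_{15}$, $G$ and $F$ are pairwise disjoint modulo $1$.

\textup{(iii)} For $t\in E_i$ we have $(\tau^2-1)t\notin\frac1{8u^2}\ZZ$.
\end{lemma}
\begin{proof}
Call $t\in U_i$ \textit{bad} if it violates (iii), if one of the maps attached to $U_i$ sends it into $F$ modulo $1$, or if two of these maps with different slopes agree at $t$. There are finitely many bad points. Remove small open neighbourhoods of them.

Let $\rho>0$ be a small rational number such that the fifteen measures prescribed by (i) are multiples of $\rho$. Call \textit{candidates} the closed steps of $\rho\ZZ$ that lie in what remains of the intervals $U_i$. If $\rho$ is small enough, then each $U_i$ contains at least $w/(2\tau^2\rho)$ candidates, and the images of one candidate under maps with different slopes are disjoint.

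Two distinct candidates \textit{conflict} if an image of one meets an image of the other. There are at most $15\cdot7$ maps, all injective with slopes in $[1/2,2]$. So each candidate conflicts with at most an absolute number of others. Condition (i) asks for $O(1/(v\rho))$ candidates in total, with an absolute implied constant. Since $w$ is also absolute, for large $v$ we can pick them one after the other without conflict.
\end{proof}

From now on $v$ is fixed. An \textit{emitter} is a set of points alike to those of some $E_i$, that is, the copy of $E_i$ in an interval $L^{-2}(W)$ of the class of $U_i$. Its image under $L$ is a \textit{detector}, and its image under $L^2$ is a \textit{target}. Each window contains exactly one target. Note that only some of the integer translates of $E_i$ are emitters.

Let $P$ be the continuous map with $P(0)=0$ that has slope $\tau^+$ on the targets and $\tau$ elsewhere. It has three useful properties.
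\begin{itemize}
\item By Lemma~\ref{selection} (i), $P=L$ on the gaps.
\item If $P(t)\equiv t$, then $t\in F$. Indeed, $P(t)-t$ varies by less than $w$ on a window, so $t$ lies in a gap by Lemma~\ref{windows} (iii).
\item The set $P(F)$ meets no emitter, detector or target. Indeed, their preimages under $P$ lie modulo $1$ in $G$, $E_i$ and $D_i$, which avoid $F$.
\end{itemize}

\subsection{The fixed points}

Near a solution of $P(t)\equiv t$, an oscillating part of $T$ would meet its own image. We therefore keep $T$ free of fast oscillations near $F$, and we correct $P$ accordingly.

Let $\Gamma$ be a lattice containing $F$, $P(F)$, $P^2(F)$ and the endpoints of the components of all emitters, detectors and targets. It exists because $P$ has rational slopes and its breakpoints lie in a lattice. Let $\eta>0$ be a rational number, small in terms of everything chosen so far.

\begin{definition}
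For each $f\in F$ and each side of $f$ (only the right side if $f=0$), the interval of length $\eta$ adjacent to $f$ on that side is a \textup{guard}. Put $s:=2$ if $f\in P(F)$, and otherwise let $s$ be the slope of $P$ on the guard. The interval of length $s\eta$ adjacent to $P(f)$ on the same side is the \textup{shadow} of the guard.

The \textup{inner part} of a guard or shadow is the proportion $p$ of it nearest to $f$ or $P(f)$, and the rest is its \textup{outer part}. We let $H$ be the continuous map with $H(0)=0$ that has slope $2$ on the inner parts of the shadows, slope $1$ on their outer parts, and the same slope as $P$ elsewhere.
\end{definition}

For small $\eta$, the shadows have disjoint interiors and avoid the emitters, detectors and targets. On a shadow, $P$ has slope $\tau$ and $H$ has mean slope $2p+(1-p)=\tau$. Hence
\begin{equation}\label{close}
H=P\ \text{ outside the interiors of the shadows,}\qquad |H-P|\le2\eta\ \text{ everywhere.}
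\end{equation}

\begin{lemma}\label{H}
\textup{(i)} Apart from a discrete set, $H'\circ H$ equals $2$ on the inner parts of the guards, $1$ on their outer parts, $\tau^+$ on the detectors, and $\tau$ elsewhere.

\textup{(ii)} Outside the guards, $\|H(t)-t\|$ has a positive lower bound.
\end{lemma}
\begin{proof}
(i) Consider a guard at $f$. If $f\notin P(F)$, the guard meets no shadow, so $H=P$ on it. If $f\in P(F)$, the shadow adjacent to $f$ on the same side has an inner part of length at least $\tau p\eta>\eta$, which contains the guard. In both cases $H(f)=P(f)$ and $H$ has constant slope $s$ on the guard. So $H$ sends each guard affinely onto its shadow. It also sends the detectors onto the targets, by \eqref{close}. Since $H$ is a bijection, the statement follows.

(ii) Suppose that $t$ is interior to a shadow adjacent to $g\in P(F)$. Then $H(t)-t$ differs from $P(g)-g\in\Gamma$ by a nonzero amount of size at most $2\eta$. As $\ZZ\subset\Gamma$, it is not an integer. For all other $t$ we have $H(t)=P(t)$, so $H(t)\equiv t$ implies $t\in F$. Finally, $H$ has finitely many slopes, all rational, and its breakpoints lie in a lattice. Its graph therefore projects to a finite union of segments in $(\mathbb R/\ZZ)^2$, and we conclude by compactness.
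\end{proof}

\subsection{The directing sequence}

Let $h\in(0,\eta)$ be small in terms of $\eta$. We choose a $1$-periodic partition of $[0,\infty)$ into half-open intervals with rational endpoints, called \textit{cells}. Inclusions of cells are understood up to endpoints.
\begin{itemize}
\item The inner and outer parts of the guards are the \textit{constant} cells.
\item We cut each $E_i$ into intervals of length at most $h/2$, and we cut $D_i$ into their images under $L$. The integer translates of these intervals are the \textit{paired} cells.
\item We cut what remains into \textit{plain} cells of length at most $h$.
\end{itemize}
Each non-constant cell receives a \textit{rank} in $\{1,\ldots,N\}$ that depends only on its class modulo $1$. A cell $c\subset E_i$ and the cell $L(c)\subset D_i$ receive the same rank. Apart from this, different classes receive different ranks, and plain cells have smaller ranks than paired cells.

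\begin{lemma}\label{cells}
If $\eta$ and then $h$ are small enough, the following hold.

\textup{(i)} If $c$ and $c'$ have the same rank and $c$ meets $H(c')$, then $c'$ lies in an emitter and $c=H(c')$.

\textup{(ii)} If $c$ lies in an emitter and meets $H(c')$, then $c'$ is plain.

\textup{(iii)} Each cell except the first is covered by the images under $H$ of earlier cells.
\end{lemma}
\begin{proof}
(i) Let $t'\in c'$ be such that $H(t')\in c$. If $c$ and $c'$ were congruent, we would have $\|H(t')-t'\|\le h$, contrary to Lemma~\ref{H} (ii). So they belong to the two classes of one pair.

Suppose that $c'\subset D_i+\ZZ$, and take $t\in E_i$ with $t'\equiv L(t)$. Then $t$ is congruent to a point of $c$. The point $t'$ lies in a gap by Lemma~\ref{windows} (ii), so \eqref{close} gives $\|L(t')-t\|\le h+2\eta$. Applying \eqref{gap} twice gives $L(t')\in\tau^2t+\frac1{8u^2}\ZZ$. As $E_i$ is compact, this contradicts Lemma~\ref{selection} (iii) for small $\eta$.

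Hence $c'\subset E_i+\ZZ$. Take $t\in E_i$ with $t'\equiv t$. Again $t'$ lies in a gap, and now $\|L(t')-L(t)\|\le h+2\eta$. By \eqref{gap}, $L(t')-L(t)\in\frac1{8u}\ZZ$, so $L(t')\equiv L(t)$. Lemma~\ref{recognition} shows that $t'$ and $t$ are alike. Thus $c'$ lies in an emitter, and $H(c')=L(c')$ is a cell, which must be $c$.

(ii) By \eqref{close}, $H^{-1}(c)$ lies within distance $2\eta$ of $P^{-1}(c)$, which is contained in $G$ modulo $1$. By Lemma~\ref{selection} (ii), $G$ is at positive distance from $F$ and from the sets $E_i$ and $D_i$.

(iii) The first two cells are $[0,p\eta)$ and $[p\eta,\eta)$. Since $0\in P(F)$, we have $H(t)=2t$ on $[0,\eta]$. As $2p>1$, the image of the first cell covers the second. For $t\ge\eta$ we have $H(t)-t\ge\eta$, and all cells have length at most $\eta$.
\end{proof}

Let $Q$ be a positive integer such that $Q^{-1}\ZZ$ contains the endpoints of the cells and their images under $H$ and $H^2$. Put
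\[
\Sigma:=\big\{ss' \ \big|\ s\in\{1,2,\tau,\tau^+\},\ s'\in\{1,\tau\}\big\},
\]
and let $M$ be a positive integer such that $M/s$, $Ms$ and $Msp$ are integers for all $s\in\Sigma$. For $0\le k\le N$, define
\[
\varepsilon_k:=Q^{-1}M^{-2(N-k)},\qquad\Lambda_k:=\varepsilon_k\ZZ,\qquad\delta_k:=\varepsilon_k/M .
\]
Thus $\Lambda_0\supset\Lambda_1\supset\cdots\supset\Lambda_N=Q^{-1}\ZZ$.

A \textit{block} of length $\delta$ is a function on an interval of length $\delta$ that equals $2$ on the initial part of length $p\delta$ and $1$ on the rest. Its mean is $\tau$. The choice of $M$ ensures the following, for $s\in\Sigma$ and $1\le k\le N$:
\begin{equation}\label{fit}
\begin{gathered}
\text{a step of $\Lambda_k$ holds a whole number of blocks of length $s\delta_k$,}\\
\text{and the lengths of the two parts of such a block belong to $\Lambda_{k-1}$.}
\end{gathered}
\end{equation}

\begin{definition}
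We set $T=2$ on the inner parts of the guards and $T=1$ on their outer parts. On a cell of rank $k$, the function $T$ is a concatenation of blocks. Their length is $\tau\delta_k$ if the cell lies in some $D_i+\ZZ$, and $\delta_k$ otherwise.
\end{definition}

The function $T$ has period $1$ and is constant on the steps of $\Lambda_0$, so it encodes a periodic sequence. Let $x$ encode the directed sequence on the same lattice, and let $S(t):=\int_0^tx$. By Lemma~\ref{continuous}, $x\circ S=T$.

\begin{proposition}\label{follow}
Every cell $c$ has the following properties.

\textup{(i)} We have $S=H$ at both endpoints of $c$.

\textup{(ii)} If $c$ is constant, then $x$ is constant on $H(c)$, and $S=H$ on the closure of $H(c)$.

\textup{(iii)} If $c$ has rank $k$, then $x$ is constant on each step of $\Lambda_{k-1}$ in $H(c)$, and $S=H$ at the points of $\Lambda_k$ in the closure of $H(c)$.

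\textup{(iv)} If $c$ lies in an emitter, then $x=T$ on $H(c)$.
\end{proposition}
\begin{proof}
We treat the cells from left to right. On the first cell $c=[0,p\eta)$ we have $T=2$, so $x=2$ on $S(c)\supset c$. Therefore $S(c)=[0,2p\eta)=H(c)$. On this interval $x=H'=2$, which gives (i) and (ii).

Let $c$ be a later cell. By Lemma~\ref{cells} (iii), it is a union of nonempty intervals $K=c\cap H(c')$, where $c'$ is an earlier cell. The endpoints of $K$ belong to $\Lambda_N$, so $S=H$ at these points by the induction hypothesis for $c'$. This proves (i). It also shows that $S(K)=H(K)$, an interval with endpoints in $\Lambda_N$.

The induction hypothesis for the preceding cell gives $S=H$ at the left endpoint of $H(c)$. If $c$ is constant, then on $H(c)$ the function $x$ equals the value of $T$ on $c$. This is also the value of $H'$ on $H(c)$, by Lemma~\ref{H} (i), and (ii) follows.

Suppose now that $c$ has rank $k$. For (iii) it suffices to prove, for each $K$, that $x$ is constant on the steps of $\Lambda_{k-1}$ in $H(K)$ and has mean $H'$ on each step of $\Lambda_k$ in $H(K)$. By \eqref{fit}, $T$ consists of whole blocks on $K$. Let $\delta\in\{\delta_k,\tau\delta_k\}$ be their length. There are three cases. A cell in a detector is the image of a cell of the same rank, so it falls under the third case. In the first two cases we therefore have $H'=\tau$ on $H(c)$.

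\textit{Case 1: $c'$ has rank $k'<k$.} The map $H$ has a constant slope $s\in\{\tau,\tau^+\}$ on $K$. The discontinuities of $T$ in $K$ belong to $\Lambda_{k-1}\subset\Lambda_{k'}$, so $S=H$ at these points. Hence $x$ consists of blocks of length $s\delta$ on $H(K)$, and \eqref{fit} gives the claim.

If $c$ lies in an emitter, then by Lemma~\ref{cells} (ii) every $K$ falls under this case, with $s=\tau$. So $x$ consists of blocks of length $\tau\delta_k$ on the cell $H(c)$, exactly as $T$ does. This proves (iv).

\textit{Case 2: $c'$ is constant or has rank larger than $k$.} Then $x$ is constant on each step of $\Lambda_k$ in $K$. So $S$ sends such a step affinely onto one or two steps of $\Lambda_k$. On each step of $\Lambda_k$ in $H(K)$, the function $x$ thus consists either of blocks of length $\delta$ or of blocks of length $2\delta$. Again \eqref{fit} gives the claim.

\textit{Case 3: $c'$ has rank $k$.} By Lemma~\ref{cells} (i), $c'$ lies in an emitter and $K=c=H(c')$ lies in a detector. Hence $H'=\tau^+$ on $H(c)$, and $x=T$ on $c$ by (iv) for $c'$. Each block of $T$ on $c$ has length $\tau\delta_k$. It produces an interval of length $2p\tau\delta_k$ on which $x=2$, followed by an interval of length $(1-p)\tau\delta_k$ on which $x=1$. Both lengths belong to $\Lambda_{k-1}$, and their sum $\tau^2\delta_k$ divides $\varepsilon_k$. The mean of $x$ on their union is
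\[
\frac{4p+(1-p)}{2p+(1-p)}=\tau^+,
\]
which proves the claim in this last case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
By Proposition~\ref{follow} (i), $S-H$ is bounded. So is $H-P$, by \eqref{close}, and so is $P-L$, since $P=L$ on the gaps. Lemma~\ref{diverge} then shows that $S(t)/t$ has no limit. As $S(n\varepsilon_0)/(n\varepsilon_0)=1+f_n(\OO_T)$, the sequence $f_n(\OO_T)$ does not converge.
\end{proof}

\section{Typical periods}\label{generic}

Like the bounds of \cite{Chvatal}, the proof of Theorem~\ref{Th3} traces the factors of $\OO_T$ back through finitely many generations and allows for every possible ancestry. We use Hoeffding's inequality \cite{Hoeffding}: if $X_1,\ldots,X_n$ are independent, centred and take values in $[-1,1]$, then
\[
\mathbb P\big(|X_1+\cdots+X_n|\ge s\big)\le2e^{-s^2/(2n)} .
\]

\begin{proof}[Proof of Theorem~\ref{Th3}]
We may assume that $r$ is large. Let $w$ be uniform in $\{1,2\}^r$, and put $T:=w^\omega$, $x:=\OO_T$, $m:=\lceil36\log r\rceil$ and $\ell:=\lceil r^{2/3}\rceil$. Let $R(j)$ be the index of the piece of $x$ that contains the index $j$. The map $R$ sends each interval of integers onto an interval that is no longer.

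The first step is to show that $R$ contracts long intervals. With probability at least $1-2/r$, every factor of $T$ of length $m$ contains at least $m/3$ letters $2$. Suppose that this holds. Then a factor of $T$ of length $n\ge m$ contains at least $n/6$ letters $2$. A factor of $x$ of length $n\ge2m$ meets at least $n/2$ pieces, so it contains at least $n/12$ letters $2$. Consequently, if an interval $K$ satisfies $|R(K)|=n\ge2m$, then $|K|\ge13n/12-2\ge25n/24$. Thus
\begin{equation}\label{contract}
|R(K)|\le\max\left(2m,\tfrac{24}{25}|K|\right).
\end{equation}
With $d:=\lceil\log\ell/\log(25/24)\rceil$, every interval $K$ of length $\ell$ satisfies $|R^d(K)|\le2m$.

The second step is a union bound. For $K$ of length $\ell$, put $K_k:=R^k(K)$. The \textit{description} of $K$ consists of
\begin{itemize}
\item the length of $K_k$ and its first index modulo $r$, for $0\le k\le d$;
\item whether the first index of $K_k$ is the first or the second one in its piece, for $0\le k<d$;
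\item the word that $x$ carries on $K_d$.
\end{itemize}
All descriptions belong to a set that does not depend on $w$ and has at most $(2r^2)^{d+1}4^m=e^{O(\log^2r)}$ elements. From a description and the letters of $T$ on $K_1\cup\cdots\cup K_d$, one recovers $x$ on $K_{d-1},\ldots,K_0$ in turn. For an arbitrary description, let $z\in\{1,2\}^\ell$ be the result of this procedure, with $z=1^\ell$ if the data are inconsistent.

Call a description \textit{separated} if $K_0$ is disjoint modulo $r$ from $K_1\cup\cdots\cup K_d$. For a fixed separated description, the letters of $T$ on $K_0$ are independent of each other and of $z$. Index $z$ by $K_0$. By Hoeffding's inequality, the probability that $|\sum_{i\in K_0}z_i(T_i-3/2)|\ge C_1\sqrt\ell\log r$ is at most $2e^{-C_1^2(\log r)^2/2}$. Take $C_1$ large and sum over the descriptions. With probability at least $1-3/r$, the bound \eqref{contract} holds and every interval $K$ of length $\ell$ with a separated description satisfies
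\begin{equation}\label{small}
\Big|\sum_{i\in K}x_i\left(T_i-\tfrac32\right)\Big|\le C_1\sqrt\ell\,\log r .
\end{equation}
We fix a word $w$ with these two properties.

The third step is to count the intervals $K=[n\ell,(n+1)\ell)$ whose description is not separated. For $1\le k\le d$, put $g_k(n):=n\ell-R^k(n\ell)$. By \eqref{contract}, the increments of $g_k$ lie between $\ell/25$ and $\ell$. If $K$ meets $K_k$ modulo $r$, then $g_k(n)$ is within $\ell$ of a multiple of $r$. Each multiple of $r$ accounts for at most $51$ values of $n$, and $0\le g_k(n)\le n\ell$. Hence the non-separated intervals have upper density at most $51d\ell/r$. Together with \eqref{small}, this gives
\[
\limsup_{n\to\infty}\frac1n\Big|\sum_{i<n}x_i\left(T_i-\tfrac32\right)\Big|\le\frac{C_1\log r}{\sqrt\ell}+\frac{51d\ell}{r}=O\big(r^{-1/3}\log r\big).
\]
Finally, let $n':=x_0+\cdots+x_{n-1}\ge n$. The sum on the left equals $\sum_{j<n'}(x_j-3/2)=n'\,(f_{n'}(x)-1/2)$. Consecutive values of $n'$ differ by at most $2$, so the theorem follows.
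\end{proof}

\end{document}
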